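\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tb}{\bar\tau}
\newcommand{\pup}{p^\uparrow}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Linearly polarised gluon jets and the Collins-like SSA\\ in hadronic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the linear polarisation of a gluon jet produced in $\pup p$ collisions, at leading order in collinear twist-3 factorisation. This gives a closed formula for the gluon Collins-like asymmetry $A_N^{\sin(\phi_S-2\phi_h)}$, known so far through maximised estimates in the generalised parton model (GPM). Three mechanisms contribute. The three-gluon correlators $N(x,0)$ and $O(x,0)$ enter only through their derivatives. The other two mechanisms are soft-fermion poles with no GPM counterpart: one involves a quark-gluon correlator that drops out of the inclusive asymmetry, the other the quark transversity. At forward angles the three-gluon term exceeds its GPM form by a power of $\hat s/|\hat t|$. For an unpolarised final gluon the same calculation reproduces the published three-gluon and soft-fermion-pole hard factors, apart from one term, which we show to violate a sum rule and correct.
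\end{abstract}

\section{Introduction}

Transverse single spin asymmetries (SSAs) at large transverse momentum $p_T$ are described in two ways. The generalised parton model (GPM) inserts transverse momentum dependent distributions (TMDs) in the parton model formula. The twist-3 approach~\cite{ET,QS} expands the QCD cross section in $1/p_T$ and leads to collinear three-parton correlators. Aschenauer, D'Alesio and Murgia~\cite{ADM} have reviewed and compared the two for the main RHIC observables.

For the process $\pup p\to{\rm jet}\,h\,X$ they single out three azimuthal moments, following Ref.~\cite{DMP}. The Sivers moment has a twist-3 description, with hard factors given in Refs.~\cite{KQVY,KT,BKKY}; see Ref.~\cite{CY} for a recent reformulation. The quark Collins moment is a leading-power effect~\cite{Yuan,KLZ} and continues to be refined~\cite{DFZ,KVZ}. The third is the Collins-like moment, which comes from the fragmentation of a linearly polarised gluon. For it, Refs.~\cite{ADM,DMP} give GPM curves in which all TMDs saturate their positivity bounds.

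Since the proton has no collinear gluon transversity, this moment starts at twist 3. To our knowledge it has not been calculated at that order. The colour-gauge invariant version of the GPM~\cite{GK} has been extended to the gluon Sivers function~\cite{DFMPT}, but not to this observable.

Here we calculate all its leading-order terms. The result is Eq.~(\ref{main}), with the hard factors (\ref{sN})--(\ref{sE}). For soft-gluon poles we adapt to polarised final gluons the master formula of Refs.~\cite{KTan,KTY}, which relates them to a derivative of the Born cross section. Soft-fermion poles are likewise reduced to $2\to2$ helicity amplitudes. The closest earlier calculations are those of Refs.~\cite{KT,BKKY}, where the gluon polarisation is summed over, and those of hyperon polarisation~\cite{ZYL,KYY}. We use them as checks.

\section{Experimental Results}

STAR has measured the Collins-like moment for charged pions in midrapidity jets at $\sqrt s=500$~GeV~\cite{STAR18} and 200~GeV~\cite{STAR22}. It is small, and has been read as a constraint on linearly polarised gluons in the polarised proton, with the GPM maximum of about 2\%~\cite{ADM} as a reference. We will see that this reading accounts for only one of three mechanisms.

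Two other developments make a QCD formula timely. Angular correlations induced by gluon polarisation inside jets have been measured by CMS~\cite{CMS}. A first global determination of the chiral-even twist-3 distributions has also appeared~\cite{VPR}, although its sensitivity to the gluon and axial correlators is still weak.

\section{Theory and Phenomenology}

We work at leading order in $\alpha_s$, with massless partons. As in Refs.~\cite{KQVY,KT,BKKY} we assume collinear twist-3 factorisation. As in Refs.~\cite{ADM,DMP} we identify the jet with the scattered parton and take its fragmentation at leading twist. We first state the result, then derive it in Secs.~\ref{poles}--\ref{odd}, and finally compare it with earlier work.

\subsection{SSAs in $\pup p\to{\rm jet}\,h\,X$}
\label{result}

The polarised proton has mass $M$, momentum $p$ along $+\hat z$ and spin $\bm S=(\cos\phi_S,\sin\phi_S)$. The other proton has momentum $p'$. In the subprocess $a(xp)\,b(x'p')\to c\,d$, the jet $c$ lies in the $xz$ plane with $p_c^x=p_T>0$. With $\hat t=(xp-p_c)^2$ we define
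\begin{equation}
\tau=-\frac{\hat t}{\hat s},\qquad \tb=-\frac{\hat u}{\hat s}=1-\tau,\qquad w=1-\tau\tb,
\end{equation}
so that $p_T^2=\tau\tb\hat s$. The hadron has momentum fraction $z$, transverse momentum $k_\perp$ and azimuth $\phi_h$ in the jet helicity frame, which is reached by a rotation about $\hat y$.

A gluon fully polarised at azimuth $\psi$ fragments with the density $D_{h/g}+H\cos2(\phi_h-\psi)$. This defines the Collins-like function $H(z,k_\perp)$, with $|H|\le D_{h/g}$. Writing $d\sigma$ for $E_c\,d\sigma/(d^3\bm p_c\,dz\,d^2\bm k_\perp)$, the unpolarised cross section is
\begin{equation}
d\sigma^{\rm unp}=\sum_{abc}\int d[PS]\,f_a(x)f_b(x')\,\hat\sigma^U_{ab\to c}\,D_{h/c},\qquad
d[PS]=\frac{\alpha_s^2}{s}\frac{dx}{x}\frac{dx'}{x'}\,\delta(\hat s+\hat t+\hat u),
\label{unp}
\end{equation}
where $g^4\hat\sigma^U$ is the averaged squared amplitude.

Let $n$ be light-like along $p'$, with $p\cdot n=1$. We use $D_\mu=\partial_\mu-igA_\mu$, $F^{in}=F^{i\nu}n_\nu$ with $i=1,2$, and $\tilde{\bm S}=(\sin\phi_S,-\cos\phi_S)$. With gauge links understood, set
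\begin{equation}
\LL ABC\RR=g\int\frac{d\lambda}{2\pi}\frac{d\mu}{2\pi}\,e^{i\lambda x_1+i\mu(x_2-x_1)}\br{pS|A(0)B(\mu n)C(\lambda n)|pS}.
\end{equation}
The quark-gluon correlators are the real functions of $(x_1,x_2)$ given by
\begin{equation}
\LL\bar\psi\,n\!\!\!/\,F^{in}\psi\RR=M\tilde S^iG_F,\quad
\LL\bar\psi\,n\!\!\!/\gamma_5F^{in}\psi\RR=iMS^i\tilde G_F,\quad
\LL\bar\psi\,\sigma^{in}F^{in}\psi\RR=2ME .
\label{qgq}
\end{equation}
$G_F$ and $\tilde G_F$ are those of Ref.~\cite{KT}. $E$ is the chiral-odd correlator of an unpolarised proton~\cite{KK00}, normalised as shown, with $i$ summed. Antiquark functions are defined by the charge-conjugate operators. We write
\begin{equation}
G_\pm(x)=G_F(0,x)\pm\tilde G_F(0,x).
\end{equation}
The three-gluon correlator at $x_1=x_2=x$ is
\begin{equation}
\LL F^{jn}_{a'}F^{kn}_eF^{in}_a\RR=\frac{-2M}{N_c^2-1}\sum_{r=f,d}W^{r,e}_{aa'}
\Big[U_r\,\delta^{ij}\tilde S^k+L_r\big(\delta^{jk}\tilde S^i+\delta^{ik}\tilde S^j-\delta^{ij}\tilde S^k\big)\Big],
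\label{ggg}
\end{equation}
with $W^{f,e}_{aa'}=-if^{eaa'}/N_c$ and $W^{d,e}_{aa'}=N_cd^{eaa'}/(N_c^2-4)$. In terms of the functions $N$ and $O$ of Refs.~\cite{BKTY,BKKY},
\begin{equation}
U_f=N(x,x)-N(x,0),\quad U_d=O(x,x)+O(x,0),\quad L_f=-N(x,0),\quad L_d=O(x,0).
\end{equation}

Our result is the following. At order $\alpha_s^2M/p_T$, the part of $d\Delta\sigma=[d\sigma(\phi_S)-d\sigma(\phi_S+\pi)]/2$ proportional to $H$ is
\begin{align}
d\Delta\sigma={}&\sin(\phi_S-2\phi_h)\,H(z,k_\perp)\,\frac{\pi M}{p_T}\int d[PS]\,\bigg\{
\sum_bf_b(x')\Big[\sigma^N_b\,\frac{dN(x,0)}{dx}+\sigma^O_b\,\frac{dO(x,0)}{dx}\Big]\nonumber\\
&-\frac12\sum_{a,b}G^a_-(x)\,f_b(x')\,\sigma^G_{ab}-\sum_{a,b}h_1^a(x)\,E^b(0,x')\,\sigma^E_{ab}\bigg\}.
\label{main}
\end{align}
Here $a$ runs over quarks and antiquarks and $h_1$ is the transversity. There is no $\sin(\phi_S+2\phi_h)$ term. The moment $A_N^{\sin(\phi_S-2\phi_h)}$ of Ref.~\cite{ADM} is the coefficient of the sine divided by $d\sigma^{\rm unp}$. The hard factors fall into three groups.

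1) Three-gluon soft-gluon poles:
\begin{align}
\sigma^N_q=\sigma^N_{\bar q}&=4\Big[\frac{1+\tb^3}{\tau^2}+\frac{\tau}{N_c^2}\Big],&
\sigma^N_g&=\frac{8N_c^2}{N_c^2-1}\,\frac{\tb(3\tau+2\tb^2)}{\tau^2},\label{sN}\\
\sigma^O_q=-\sigma^O_{\bar q}&=4\Big[\frac{1+\tau\tb}{\tau}+\frac{\tau}{N_c^2}\Big],&
\sigma^O_g&=0.\label{sO}
\end{align}

2) Soft-fermion poles in the polarised proton:
\begin{align}
\sigma^G_{qq'}&=\frac{2\tb(N_c^2-2\tau)}{N_c^2\tau^2}+\delta_{qq'}A(\tau),\qquad
\sigma^G_{q\bar q'}=\frac{2\tb(N_c^2\tb+2\tau)}{N_c^2\tau^2}+\delta_{qq'}B(\tau),\label{sG1}\\
\sigma^G_{qg}&=\frac{\tb}{N_c^2-1}\Big[\frac{N_c^2(4-3\tau\tb)}{\tau^2}+\frac{1+\tau}{N_c^2\tau}\Big],\label{sG2}
\end{align}
where
\begin{equation}
A(\tau)=\frac{N_c^2\tau+1+\tb}{N_c^3},\qquad
B(\tau)=\frac{\tb(1+\tau)}{N_c^3\tau}-\frac{\tau}{N_c}-\frac{N_c(\tau^2+\tb^2)}{\tau}.
\label{AB}
\end{equation}

3) Soft-fermion poles in the unpolarised proton:
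\begin{equation}
\sigma^E_{qq'}=\delta_{qq'}\,\frac{\tb}{\tau}\,A(\tb),\qquad
\sigma^E_{q\bar q'}=-\delta_{qq'}\,\frac{\tb}{\tau}\,B(\tb).
\label{sE}
\end{equation}
The factors $\sigma^G$ and $\sigma^E$ are unchanged when all quarks and antiquarks are interchanged.

\subsection{Pole contributions and a helicity selection rule}
\label{poles}

We start from the basic result of the twist-3 formalism~\cite{QS,EKT,BKTY}. At tree level, the contribution of twist-3 distributions to an SSA is given by the $\delta$-function parts of the internal propagators, in the diagrams with three partons from one proton. Ward identities for these pole parts allow the gluon fields to be replaced by the field strengths of Eqs.~(\ref{qgq}) and (\ref{ggg}). The identities hold separately for each physical polarisation of $c$. The tensor that multiplies $H$ is real and symmetric, and so supplies no phase. The result therefore applies to our case.

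Let two collinear partons enter on one side of the cut. A propagator that depends on how they share their momentum is adjacent to one of the legs $j=b,c,d$. It has the form $i/(\pm2y\,p\cdot p_j+i0)$, where $y$ is the fraction of the parton attached to that leg, and its pole part is $\pi\delta(y)/(2p\cdot p_j)$. Hence the only poles are the soft-gluon pole (SGP) and the soft-fermion pole (SFP).

On the pole the amplitude factorises into the Born amplitude $\cM$ and a factor $\frac i2V_j$ on leg $j$. The hermitian operator $V_j$ is the three-point vertex divided by $2p\cdot p_j$, with the soft field integrated along $n$. Let $\cD$ be the operator that selects a parton of momentum $p_c$ and fragments it. Substituting $\cM\to\cM+\frac i2(V_c+V_d)\cM+\frac i2\cM V_b$ in $\cM^\dagger\cD\cM$ gives the correction
\begin{equation}
\frac i2\Big(\cM^\dagger[\cD,V_c]\,\cM+[\cM^\dagger\cD\cM,V_b]\Big),
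\label{master}
\end{equation}
to be averaged over the state of $b$. The operator $V_d$ drops out because it commutes with $\cD$. This is the familiar cancellation between cuts.

Now let $\sigma_j=\pm1$ be the sign of the helicity of parton $j$. Every tree-level $2\to2$ amplitude obeys $\sigma_a+\sigma_b=\sigma_c+\sigma_d$. We will see that $V_j$ preserves $\sigma_j$, even when it turns a quark into a gluon. In a term proportional to $H$, $\sigma_c$ changes across the cut while $\sigma_d$ does not. Therefore \emph{exactly one of $\sigma_a$ and $\sigma_b$ changes across the cut}. There are two cases.

If the twist-3 correlator belongs to the polarised proton, $b$ is unpolarised and $\sigma_a$ must change. This excludes the SGP function $G_F(x,x)$. It leaves the terms $L_r$ of Eq.~(\ref{ggg}), and the SFP in which the hard gluon and the hard quark have opposite signs.

If it belongs to the unpolarised proton, it can only be $E$, and $a$ comes from $h_1$. Then $\sigma_a$ changes, so $\sigma_b$ must not. This excludes the SGP function $E(x',x')$, whose two hard quarks have opposite helicities, and leaves the SFP. The three groups of Sec.~\ref{result} are thus exhaustive.

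\subsection{Partonic helicity amplitudes}
\label{amps}

Different subprocesses will interfere, so their relative signs matter. In the partonic c.m.~frame take the polar angles $\theta_{a,b,c,d}=0,\pi,\theta,\theta+\pi$. We use the two-component spinors and polarisation vectors
\begin{equation}
u_+=\sqrt{2E_j}\binom{\cos\frac{\theta_j}2}{\sin\frac{\theta_j}2},\quad
u_-=\sqrt{2E_j}\binom{-\sin\frac{\theta_j}2}{\cos\frac{\theta_j}2},\quad
v_\pm=u_\mp,\quad \bm e_\pm=\frac{\hat x_j\pm i\hat y}{\sqrt2},
\label{wf}
\end{equation}
with $\hat x_j=(\cos\theta_j,0,-\sin\theta_j)$. In this basis $\br{\pm|\cD|\mp}=He^{\mp2i\phi_h}$ for a gluon, and the amplitudes are unchanged when all helicities are reversed. Define $\br{ij}=2\sqrt{E_iE_j}\sin[(\theta_j-\theta_i)/2]$. In units $\hat s=1$,
\begin{equation}
\br{ab}=\br{cd}=1,\qquad\br{ac}=\br{bd}=\sqrt\tau,\qquad\br{ad}=\br{cb}=\sqrt{\tb}.
\end{equation}

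Consider a right-handed line with $\bar\psi$ on leg 1 and $\psi$ on leg 2, and gluons 3 and 4 with wave functions $\bm e_-$ and $\bm e_+$. The standard amplitude~\cite{MP} reads
\begin{equation}
2g^2\,\eta_2\,\frac{\br{31}}{\br{32}}\;\frac{s_{23}\,t^3t^4+s_{13}\,t^4t^3}{s_{12}},
\label{qqgg}
\end{equation}
where $s_{ij}$ is the invariant of the channel $ij$, and $\eta_2=+1$ ($-1$) if leg 2 is incoming (outgoing). Its sign is fixed by the abelian limit. There, with reference momenta $p_2$ for gluon 3 and $p_1$ for gluon 4, a single diagram survives and gives $-2g^2\eta_2\br{31}/\br{32}$.

Gluon exchange between right-handed lines $(1,2)$ and $(3,4)$ gives $2g^2\br{13}\br{24}\,t^e\otimes t^e/s_{12}$. If the second line is left-handed, 3 and 4 are interchanged in the brackets. The sign of the four-gluon amplitude is fixed by the universal forward limit $2g^2(\hat s/\hat t)\,T^e\otimes T^e$ and by Bose symmetry. Here $T^e=t^e$, $-(t^e)^{\rm T}$ and $(T^e)_{ab}=-if^{eab}$ for quarks, antiquarks and gluons. Table~\ref{tab1} lists the results in the form $\cM=2g^2\,m\,C$.

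\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
$ab\to cd$ & colour tensor $C$ & helicity factor $m$\\
\hline
$gb\to gb$ & $(\tb T^cT^a-T^aT^c)_{db}/\tau$ & $\tb^{-\sigma_a\lambda_b}$;\quad $\tau^2/\tb$ for $g_+g_-\to g_-g_+$\\
$qg\to qg$ & $(\tb t^dt^b-t^bt^d)_{ca}/\tau$ & $\tb^{-\sigma_b/2}$\\
$qg\to gq$ & $(\tau t^ct^b-t^bt^c)_{da}/\tb$ & $-\tau^{-\sigma_b/2}$\\
$q\bar q\to gg$ & $-(\tau t^ct^d+\tb t^dt^c)_{ba}$ & $-\sigma_c(\tb/\tau)^{\sigma_c/2}$\\
$g\bar q\to\bar qg$ & $(\tau t^at^d-t^dt^a)_{bc}/\tb$ & $-\tau^{\sigma_a/2}$\\
$gg\to\bar qq$ & $-(\tau t^at^b+\tb t^bt^a)_{dc}$ & $\sigma_a(\tau/\tb)^{\sigma_a/2}$\\
$qb\to qb$ ($t$ channel, $b\ne g$) & $-t^e_{ca}T^e_{db}/\tau$ & $1,\ \tb$ for $\sigma_b=+,-$\\
$qq\to qq$ ($u$ channel) & $-t^e_{da}t^e_{cb}/\tb$ & $1,\ \tau$ for $\sigma_b=+,-$\\
$q\bar q\to q\bar q$ ($s$ channel) & $-\tb\,t^e_{ba}t^e_{cd}$ & $1,\ -\tau/\tb$ for $\sigma_c=+,-$\\
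\hline
\end{tabular}
\caption{Born amplitudes. In the first row $b$ is any parton, of helicity $\lambda_b$, and the first entry has $\sigma_c=\sigma_a$. In the next five rows the fermion line is right-handed and ordered as $\bar\psi\cdots\psi$. In the last three rows $\sigma_a=+$. In the first and the last three rows the fermion operators are ordered as $(c^\dagger a)(d^\dagger b)$.}
\label{tab1}
\end{table}

\subsection{Soft-gluon poles}
\label{sgp}

The soft gluon is polarised along $p$. Describe $b,c,d$ by light-cone helicity states with reference vector $p$; for a gluon these are built on $\epsilon^i=\hat x^i+p\,p_j^i/(p\cdot p_j)$. The vertex on leg $j$ is then $2g\,(p\cdot p_j)\,T^e_j$ times the unit matrix in spin, whatever transverse momentum $\bm\ell$ the soft gluon brings.

If the hard gluons carry $k$ and $k+\ell$, the first commutator in Eq.~(\ref{master}) is proportional to
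\begin{equation}
\cM(k,p_c-\ell)\,\cM^*(k+\ell,p_c)-\cM(k,p_c)\,\cM^*(k+\ell,p_c+\ell),
\end{equation}
with the on-shell condition for $d$ included in each term. This is the difference of one function at $p_c-\ell$ and at $p_c$. At first order it is $-\bm\ell\cdot\partial/\partial\bm p_{c\perp}$ of the Born expression, in which $\bm k_\perp$ and $\bm\ell$ can be set to zero. Leg $b$ is treated in the same way. Since $i\ell^k\,n\cdot A\to-F^{kn}$, Eq.~(\ref{master}) acts on the Born expression as
\begin{equation}
\frac12\,\bm\kappa_e\cdot\Big(T_b^e\frac{\partial}{\partial\bm p_{b\perp}}-T_c^e\frac{\partial}{\partial\bm p_{c\perp}}\Big),\qquad
\kappa^k_e=-g\int d\mu\,F_e^{kn}(\mu n).
\label{kick}
\end{equation}
The vector $\bm\kappa$ is the impulse of the colour Lorentz force~\cite{Burkardt}. The derivatives are taken at fixed $p\cdot p_j$ and fixed light-cone polarisations.

The Lorentz transformations $\bm p_{j\perp}\to\bm p_{j\perp}+\bm v\,(p\cdot p_j)$ leave $p$ and all these polarisation labels unchanged. The Born expression thus depends on the transverse momenta only through $\bm q=\bm p_{c\perp}-\tau\bm p_{b\perp}$, where $\tau=p\cdot p_c/p\cdot p_b$ is held fixed. The on-shell condition for $d$ becomes
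\begin{equation}
\delta(\hat s+\hat t+\hat u)=\frac1{\tb x's}\,\delta\Big(x-\frac{\bm q^2}{\tau\tb x's}\Big),
\end{equation}
and the operator (\ref{kick}) reduces to $-\frac12(T^e_c+\tau T^e_b)\,\bm\kappa_e\cdot\partial/\partial\bm q$.

Describe the linear polarisation of a gluon density matrix by $\Pi=\rho^{xx}-\rho^{yy}+i(\rho^{xy}+\rho^{yx})$. It gives the hadron distribution $H\,{\rm Re}(\Pi_ce^{-2i\phi_h})$. Only the first entry of Table~\ref{tab1} transfers $\Pi$ from $a$ to $c$. The product of its helicity factors for $\sigma_a=\pm$ is 1, for every $b$. With axes referred to the scattering plane we thus have $\Pi_c=\hat\sigma^T\Pi_a$, where
\begin{equation}
\hat\sigma^T=\frac{4\sum|C|^2}{d_b(N_c^2-1)},\qquad
\hat\sigma^T_q=\frac{1+\tb^2}{\tau^2}-\frac1{N_c^2},\qquad
\hat\sigma^T_g=\frac{4N_c^2}{N_c^2-1}\,\frac{w}{\tau^2},
\label{sT}
\end{equation}
and $d_b$ is the number of colours of $b$.

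We also need the dependence on the azimuth $\phi$ of $\bm q$. Referring $\Pi_a$ to fixed axes gives a factor $e^{-2i\phi}$. At $\phi=0$ the vectors $(\epsilon^x,\epsilon^y)$ of parton $c$ are gauge equivalent to $(-\hat x_c,\hat y)$. By rotational invariance, an angle $\psi$ in the helicity frame is then the angle $\phi+\pi-\psi$ in the light-cone basis. The combination of light-cone components that equals $\Pi_c$ at $\phi=0$ therefore carries a second factor $e^{-2i\phi}$.

In Eq.~(\ref{unp}) the two-gluon correlator, whose trace is $xf_g$, is weighted by $dx/x^2$. With $\kappa^k_e$ inserted it becomes $-2\pi$ times Eq.~(\ref{ggg}). The $\Pi$ component of the square bracket in that equation is $-2ie^{i\phi_S}L_r\,(1,i)^k$. Since $x\propto\bm q^2$, the required derivative is
\begin{equation}
\Big(\frac{\partial}{\partial q_x}+i\frac{\partial}{\partial q_y}\Big)\,e^{-4i\phi}\,\frac{L_r(x)}{x^2}\bigg|_{\phi=0}
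=\frac2{p_T}\Big(x\frac d{dx}+2\Big)\frac{L_r}{x^2}=\frac{2}{p_T\,x}\,\frac{dL_r}{dx}.
\label{cancel}
\end{equation}
The rotation of the polarisation cancels the non-derivative term. Collecting factors,
\begin{equation}
d\Delta\sigma^{\rm SGP}=-\sin(\phi_S-2\phi_h)\,H\,\frac{8\pi M}{p_T}\sum_{b,r}\int d[PS]\,f_b\,\frac{dL_r}{dx}\,\big(K^r_c+\tau K^r_b\big).
\label{SGP}
\end{equation}
Here $K^r_j$ is obtained from $\hat\sigma^T$ by replacing $|C|^2$ with $W^{r,e}_{aa'}\,C^*_{a'}T^e_jC_a$. For a quark $b$ the colour traces give
\begin{equation}
K^f_b=-K^d_b=\frac1{2N_c^2}-\frac{\tb^2}{2\tau^2},\qquad
K^f_c=\frac{1+\tb^2}{2\tau^2},\qquad K^d_c=-\frac{1+\tb}{2\tau}.
\label{Kq}
\end{equation}
For an antiquark the $K^d_j$ change sign. For a gluon they vanish, and
\begin{equation}
K^f_b=-\frac{N_c^2}{N_c^2-1}\,\frac{\tau^2+\tb^2}{\tau^2},\qquad
K^f_c=\frac{N_c^2}{N_c^2-1}\,\frac{1+\tb^2}{\tau^2}.
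\label{Kg}
\end{equation}
Then $\sigma^N=8(K^f_c+\tau K^f_b)$ and $\sigma^O=-8(K^d_c+\tau K^d_b)$ are Eqs.~(\ref{sN}) and (\ref{sO}).

\subsection{Soft-fermion poles}
\label{sfp}

Write the good components of the quark field as $\psi(\lambda n)=\sum_{h=\pm}u_h(p)\chi_h(\lambda)$, and let $\xi_h=g\int d\mu\,\chi_h(\mu)$. With the wave functions (\ref{wf}), the vertex at which a gluon $p_j$ absorbs a soft quark with $h=+$ is
\begin{equation}
-u_+^\dagger(p_j)\,\bm\sigma\cdot\bm e_\sigma\,u_+(p)=2\sqrt{p\cdot p_j}\;\delta_{\sigma+}.
\end{equation}
The same vertex turns an antiquark into a gluon, and $h=-$ is the mirror case. In terms of annihilation operators $q$, $\bar q$, $a^e$ on leg $j$,
\begin{equation}
V_j=\frac1{\sqrt{p\cdot p_j}}\sum_h\big(q_h^\dagger\,a^e_h+\bar q_{-h}\,a^{e\dagger}_{-h}\big)\,t^e\,\xi_h+{\rm h.c.}
\label{Vq}
\end{equation}
This is the QCD analogue of the soft-photino theorem~\cite{DHMS}. It preserves $\sigma_j$, as anticipated.

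The terms containing $\xi$ connect an amplitude $\cM_g$, in which $a$ is a gluon of helicity $\sigma$, with a conjugate amplitude $\cM_q^\dagger$, in which $a$ is a quark of helicity sign $h$. With $F_\sigma=e^{i*}_\sigma F^{in}$, Eq.~(\ref{qgq}) at $(x_1,x_2)=(0,x)$ gives
\begin{equation}
\LL\chi_h^\dagger F_\sigma\chi_h\RR=\frac{iM}{4\sqrt2}\,Z,\qquad Z=\sigma\,e^{-i\sigma\phi_S}\,G_{\sigma h}(x).
\label{Z}
\end{equation}
Its colour structure is $2t^a/(N_c^2-1)$. The selection rule requires $\sigma=-h$ and so picks $G_-$. For an unpolarised $c$ the same argument requires $\sigma=h$. This explains why only $G_+$ appears in the inclusive asymmetry, a fact observed in Ref.~\cite{KT} and left unexplained there.

To normalise this term, let $\alpha$ be the Fourier component of the field that multiplies a Born amplitude. It is $\chi_h/\sqrt x$ for a quark and $-iF_\sigma/x$ for a gluon. In both cases the parton density in Eq.~(\ref{unp}) is $x\int dy\,\br{\alpha^\dagger(y)\alpha(x)}$. Inserting the factor $\xi/\sqrt{p\cdot p_j}$ replaces this density by
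\begin{equation}
x\cdot\frac1{\sqrt x}\cdot\frac{-i}{x}\cdot\frac{2\pi}{\sqrt{p\cdot p_j}}\cdot\frac{iM}{4\sqrt2}\,Z
=\frac{\pi M}{2p_T}\,Z\,v_j,\qquad v_b=\sqrt{\tau\tb},\quad v_c=\sqrt{\tb}.
\end{equation}

The two Born processes must agree on all legs other than $a$ and $j$. On leg $j$ the partons in $(\cM_g,\cM_q)$ are $(g,q)$ or $(\bar q,g)$ if $j=c$, and $(g,\bar q)$ or $(q,g)$ if $j=b$. Table~\ref{tab2} lists all such pairs in which the observed parton is a gluon.

Each pair has a sign $\varepsilon$, which comes from Eq.~(\ref{master}) and from bringing the fields to the order $\chi^\dagger\xi$. Rows 1--5 come from $-V_c\cD$ and need no reordering, so $\varepsilon=-1$. Rows 6 and 7 come from $+\cD V_c$, but $\xi$ passes an odd number of fermion operators, so again $\varepsilon=-1$. In rows 8 and 9 the two terms of the commutator correspond to the two possible species of the incoming parton $b$. The second term has the order $\xi\chi^\dagger$, which compensates its minus sign, so $\varepsilon=+1$ for both.

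\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{cclllccc}
\hline
row & $j$ & $\cM_g$ & $\cM_q$ & $J$ & $y_T$ & $y_U$ & $y_E$\\
\hline
1&$c$&$gq'\to gq'$&$qq'\to qq'$ ($t$)&$(N_c^2-2\tau)/(N_c\tau^2)$&$2\tb$&$1+\tb^2$&0\\
2&$c$&$g\bar q'\to g\bar q'$&$q\bar q'\to q\bar q'$ ($t$)&$(N_c^2\tb+2\tau)/(N_c\tau^2)$&$2\tb$&$1+\tb^2$&0\\
3&$c$&$gq\to gq$&$qq\to qq$ ($u$)&$(\tau-N_c^2\tb)/(N_c^2\tau\tb)$&$\tb$&1&$\tau$\\
4&$c$&$g\bar q\to g\bar q$&$q\bar q\to q\bar q$ ($s$)&$\tb(N_c^2+\tau)/(N_c^2\tau)$&1&$\tb$&$-\tau/\tb$\\
5&$c$&$gg\to gg$&$qg\to qg$&$N_c^2(1+\tb^2)/\tau^2$&$1+\tb$&$(1+\tb^3)/\tb$&0\\
6&$c$&$g\bar q\to\bar qg$&$q\bar q\to gg$&$(\tb-N_c^2w)/(N_c^2\tb)$&$\tb/\tau$&$-\tau$&$-1$\\
7&$c$&$gg\to\bar qq$&$qg\to gq$&$(\tb-N_c^2w)/(N_c^2\tb)$&$\tb/\tau$&$-\tau$&0\\
8&$b$&$gg\to gg$&$q\bar q\to gg$&$-N_c^2(\tau^2+\tb^2)/\tau$&1&$(\tb^3-\tau^3)/\tb$&$-\tau/\tb$\\
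9&$b$&$gq\to gq$&$qg\to gq$&$(N_c^2w+\tau\tb)/(N_c^2\tau\tb)$&$\tb$&1&$\tau$\\
\hline
\end{tabular}
\caption{Soft-fermion-pole interferences. A quark $b$ receives row 1, and also rows 3 and 9 if it has the flavour of the correlator. An antiquark receives row 2, and also rows 4, 6 and 8 if it has that flavour. A gluon receives rows 5, 7, 8 and 9. The columns $y_T$, $y_U$ and $y_E$ refer to $G_-$, $G_+$ and $E$.}
\label{tab2}
\end{table}

For each row we define a colour sum and a helicity sum,
\begin{equation}
J=\frac{8}{N_c^2-1}\sum C_q^*\,C_g\,(t^et^a)_{ia'},\qquad y=-\varepsilon\,v_j\sum m_g\,m_q .
\label{Jy}
\end{equation}
Here $e$ and $i$ are the gluon and fermion colours on leg $j$, and $a$, $a'$ are those of the hard gluon and quark. The second sum runs over the helicities of $b,c,d$ at $h=+$. We call it $y_T$ when $\sigma=-$ and $\sigma_c$ changes across the cut, and $y_U$ when $\sigma=+$ and it does not.

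The entries follow from Table~\ref{tab1}, the Fierz identity and $t^d(T^c)_{de}=[t^c,t^e]$. For example, row 9 has
\begin{equation}
J=\frac{8\,{\rm tr}\big[(\tau t^bt^c-t^ct^b)(\tb t^ct^a-t^at^c)t^bt^a\big]}{(N_c^2-1)\,\tau\tb}
=\frac{-\tau\tb(N_c^2-1)-\tau-\tb+N_c^2+1}{N_c^2\,\tau\tb}
\end{equation}
and $y_T=-\sqrt{\tau\tb}\cdot\sqrt{\tb}\cdot(-1/\sqrt\tau)=\tb$.

With $\rho_b=f_b/2$ for each helicity of $b$, Eq.~(\ref{master}) becomes
\begin{equation}
d\Delta\sigma^{\rm SFP}=-\frac{\pi M}{2p_T}\sum_{a,b}\int d[PS]\sum_h\Big(\frac i2\,Z\rho_b\,\br{\cD}+{\rm c.c.}\Big)\,\frac1{d_b}\sum_{\rm rows}Jy ,
\label{SFP}
\end{equation}
where $\br{\cD}$ is the relevant matrix element of $\cD$. For $\sigma=-h$ we have $Z\br{\cD}=-h\,e^{ih(\phi_S-2\phi_h)}G_-H$, and the sum over $h$ equals $f_b\,G_-H\sin(\phi_S-2\phi_h)$. Hence $\sigma^G=\sum Jy_T/d_b$. Adding the rows, with $w-\tb=\tau^2$, gives Eqs.~(\ref{sG1})--(\ref{AB}).

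\subsection{The transversity contribution}
\label{odd}

We rotate by $\pi$ about $\hat x$, so that the unpolarised proton supplies $a$ and the previous formulae apply. The soft quark now has helicity opposite to the hard one, and angular momentum conservation forces $\sigma=h$. We have $\bar\psi\sigma^{in}F^{in}\psi=2\sqrt2\,i\sum_hh\,\chi_h^\dagger F_h\chi_{-h}$, and the two terms contribute equally by parity. Therefore
\begin{equation}
\LL\chi_h^\dagger F_h\chi_{-h}\RR=\frac{iM}{4\sqrt2}\,Z,\qquad Z=-2hE.
\end{equation}

Parton $b$ is a transversely polarised quark or antiquark. Take $h=+$. The selection rule gives $\sigma_d=+$, and $\sigma_b=\sigma_c$ in each Born amplitude. By Eq.~(\ref{Vq}) the soft quark causes $\bar q_+\to g_+$ or $g_-\to q_-$. Together these require $\sigma_b=\sigma_c=+$ in $\cM_g$ and $\sigma_b=\sigma_c=-$ in $\cM_q$. Rows 3 and 9 contribute for a quark, and rows 4, 6 and 8 for an antiquark.

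The signs and colour sums are as before, and Table~\ref{tab1} gives the column $y_E$. Since $y_E/y_T=\tau/\tb$ in rows 3 and 9, and $-\tau/\tb$ in rows 4, 6 and 8, the sums $\sum Jy_E/N_c$ are $(\tau/\tb)A(\tau)$ and $-(\tau/\tb)B(\tau)$.

Let $\phi_b$ be the azimuth of the spin in the helicity frame of $b$, and $\phi_h'$ the hadron azimuth in the rotated frame. In Eq.~(\ref{SFP}) we now have $\rho_b=\frac12h_1e^{-ih\phi_b}$ and $\br{\cD}=He^{2ih\phi'_h}$, so the sum over $h$ is $-2Eh_1H\sin(\phi_b-2\phi'_h)$. Rotating back sets $\phi_b=\phi_S+\pi$ and $\phi'_h=\phi_h+\pi$, and interchanges $\tau\leftrightarrow\tb$ and $x\leftrightarrow x'$. This gives the last term of Eq.~(\ref{main}) with the factors (\ref{sE}), and completes the derivation.

\subsection{SSAs in $\pup p\to h\,X$ and hyperon polarisation}
\label{checks}

The same colour sums and signs determine known observables, which provides three checks.

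1) For an unpolarised gluon the phase in Eq.~(\ref{cancel}) is absent. In Eq.~(\ref{SGP}), $H\sin(\phi_S-2\phi_h)\,dL_r/dx$ is then replaced by $D_{h/g}\sin\phi_S\,R\,(dU_r/dx-2U_r/x)$. Here $R=\frac14\sum m^2$, which is $(1+\tb^2)/(2\tb)$ for a quark $b$ and $w^2/\tb^2$ for a gluon. This agrees with Ref.~\cite{BKKY}, including the sign and normalisation. The initial- and final-state factors in their Eqs.~(15)--(17) and (21)--(23) are $-4RK^r_b$ and $-4RK^r_c$.

2) For a transversely polarised quark produced from $E$ in unpolarised collisions, the selection rule allows the SGP and forbids the SFP. The function in Eq.~(\ref{cancel}) becomes $e^{-2i\phi}E(x,x)/x$, and $(x\,d/dx+1)(E/x)=dE/dx$. So only the derivative term survives, as found in Refs.~\cite{ZYL,KYY}.

3) With the column $y_U$, Eq.~(\ref{SFP}) takes the form of Eq.~(10) of Ref.~\cite{KT}, with hard factors $p_T^2\hat\sigma_{ab\to g}=\sum Jy_U/d_b$. Rows 1 and 2 reproduce their flavour-independent terms. The remaining sums are
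\begin{align}
qg:&\quad\frac1{N_c^2-1}\Big[N_c^2\,\frac{4-11\tau+19\tau^2-22\tau^3+19\tau^4-11\tau^5+4\tau^6}{\tau^2\tb}+\frac{w(1+\tau^2)}{\tau\tb}+\frac{\tb}{N_c^2}\Big],\\
q\bar q:&\quad\frac{N_c(\tau^2+\tb^2)(\tau^3-\tb^3)}{\tau\tb}+\frac1{N_c}\Big(\frac{\tb^2}{\tau}+\frac{\tau w}{\tb}\Big)+\frac{\tb^2-\tau}{N_c^3},\\
qq:&\quad\frac{N_c^2\tau+1+\tb}{N_c^3\,\tb}.\label{qq}
\end{align}
The first two coincide with their Eqs.~(14) and (12). The third does not. For the identical-flavour term of $\hat\sigma_{ab\to g}$ we obtain
\begin{equation}
\frac{\hat s\,(N_c^2\hat t+\hat u-\hat s)}{N_c^3\,\hat t\,\hat u^2}
\qquad\text{in place of}\qquad
-\frac{N_c^2(\hat s^3+3\hat s^2\hat u-2\hat u^3)+\hat s^3-\hat s^2\hat u}{N_c^3\,\hat s\,\hat t\,\hat u^2},
\label{corr}
\end{equation}
the latter being printed in the arXiv versions of Refs.~\cite{KT,KK10}.

A sum rule decides between the two. Give all parton species the same fragmentation function. Then $\cD$ commutes with the soft-quark operator (\ref{Vq}), and only the $V_b$ term of Eq.~(\ref{master}) survives. That term treats $c$ and $d$ alike, and they have opposite transverse momenta. Hence $\sum_c\hat\sigma_{ab\to c}$ must be odd under $\hat t\leftrightarrow\hat u$.

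For identical quarks the printed factors add up to $2(\hat s-\hat u)/(N_c\hat s\hat u)$, which is not odd. With our expression they add up to zero, because the identical-flavour term for quark fragmentation in Ref.~\cite{KT} is exactly its negative. That term thus confirms Eq.~(\ref{qq}), and every row of Table~\ref{tab2} is tested by an independent diagrammatic calculation.

\subsection{Comparison with the GPM}

The GPM cross section of Refs.~\cite{ADM,DMP} can be expanded in the intrinsic momentum $\bm k$ of the gluon $a$, for TMDs that fall fast enough, such as Gaussians. Normalise the first moment of its linear polarisation by
\begin{equation}
\int d^2\bm k\;k_x\,x\,\Pi_a(x,\bm k)=4\pi M\,i\,e^{i\phi_S}\,\mathcal N(x).
\end{equation}
For the TMD with future-pointing links, this moment is $\frac12\kappa^x_eT^e_a$ inserted in the two-gluon correlator (see Ref.~\cite{HKY}), and Eq.~(\ref{ggg}) gives $\mathcal N(x)=N(x,0)$.

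A Lorentz transformation that fixes $p'$ removes $\bm k$. In the light-cone bases with reference vector $p'$, which it preserves, $\Pi_c=\hat\sigma^T\Pi_a$ holds with no azimuthal phase. At first order $\bm k$ therefore enters only through $\hat t\to\hat t+2k_xp_T$. The on-shell condition turns this into the shift $\delta x=-2x\tau k_x/p_T$. In the GPM the curly bracket of Eq.~(\ref{main}) is thus replaced by
\begin{equation}
\sum_bf_b(x')\;8\tau\,x^2\frac{d}{dx}\Big[\frac{\mathcal N(x)\,\hat\sigma^T_b}{x^2}\Big],
\label{GPM}
\end{equation}
where the derivative also acts on $\hat\sigma^T_b$ through $\tb\propto1/x$.

The GPM has no analogue of the $O$, $G_-$ and $E$ terms. It also has non-derivative terms, which cancel in the twist-3 result. For $gg\to gg$ the ratio of the two coefficients of $dN(x,0)/dx$ is
\begin{equation}
\frac{\text{twist-3}}{\text{GPM}}=\frac{\tb\,(3\tau+2\tb^2)}{4\tau w}.
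\end{equation}
It equals $2/3$ at $90^\circ$ and grows as $1/(2\tau)$ at forward angles. The factor $1/\tau$ comes from the deflection of the outgoing parton; its absence from the GPM was noted for the quark Sivers effect in Ref.~\cite{GK}. A maximised GPM curve therefore need not bound the asymmetry.

The forward limit is simple. As $\tau\to0$, $\sigma^N_b\to4\hat\sigma^U_{gb\to g}$ and $\sigma^G_{ab}\to\hat\sigma^U_{gb\to g}$ for every $b$, while $\sigma^O$ and $\sigma^E$ are smaller by one power of $\tau$. The unpolarised proton then cancels in the ratio to the gluon-jet cross section. At fixed $x$ and $x'$ the gluon is polarised at the azimuth $\phi_S/2-\pi/4$, with the signed degree
\begin{equation}
P_g=\frac{\pi M}{p_T\,f_g(x)}\Big[4\,\frac{dN(x,0)}{dx}-\frac12\sum_aG^a_-(x)+\mathcal O(\tau)\Big].
\label{forward}
\end{equation}
The quark-gluon term is of the same order in $\tau$ and $N_c$ as the three-gluon one.

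\section{Conclusions and outlook}

We have derived the gluon Collins-like asymmetry at leading order in twist-3 factorisation, for all partonic channels and all twist-3 distributions of either proton. It depends on $N(x,0)$, $O(x,0)$, $G_F(0,x)-\tilde G_F(0,x)$ and $E(0,x')$. At this order the inclusive asymmetry contains the first two only in the combinations $U_r$, and does not contain the last two. The two observables are therefore complementary. In particular, a Collins-like signal can arise with no linearly polarised gluons in the proton, and a null result constrains only the sum in Eq.~(\ref{main}).

The hard factors describe the gluon itself. They apply unchanged to other analysers of its linear polarisation, such as hadron pairs~\cite{BR} or energy correlators.

The calculation has three limits. Factorisation is assumed, and higher orders in $\alpha_s$ are not included. We give no numerical prediction, since this requires the function $H$, for which we know of no extraction. Finally, chiral-odd twist-3 fragmentation correlators, combined with $h_1$, can feed the same harmonic at order $1/p_T$. They do not involve $H$ and are also absent from the GPM estimates. We have not calculated them, and a fit to the STAR data should allow for them.

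\begin{thebibliography}{99}
\bibitem{ET} A.V.~Efremov, O.V.~Teryaev, Phys. Lett. B \textbf{150}, 383 (1985).
\bibitem{QS} J.-W.~Qiu, G.~Sterman, Phys. Rev. D \textbf{59}, 014004 (1999).
\bibitem{ADM} E.C.~Aschenauer, U.~D'Alesio, F.~Murgia, Eur. Phys. J. A \textbf{52}, 156 (2016), arXiv:1512.05379.
\bibitem{DMP} U.~D'Alesio, F.~Murgia, C.~Pisano, Phys. Rev. D \textbf{83}, 034021 (2011), arXiv:1011.2692.
\bibitem{KQVY} C.~Kouvaris, J.-W.~Qiu, W.~Vogelsang, F.~Yuan, Phys. Rev. D \textbf{74}, 114013 (2006).
\bibitem{KT} Y.~Koike, T.~Tomita, Phys. Lett. B \textbf{675}, 181 (2009), arXiv:0903.1923.
\bibitem{BKKY} H.~Beppu, K.~Kanazawa, Y.~Koike, S.~Yoshida, Phys. Rev. D \textbf{89}, 034029 (2014), arXiv:1312.6862.
\bibitem{CY} L.~Chen, S.~Yoshida, arXiv:2609.02130.
\bibitem{Yuan} F.~Yuan, Phys. Rev. Lett. \textbf{100}, 032003 (2008), arXiv:0709.3272.
\bibitem{KLZ} Z.-B.~Kang, K.~Lee, F.~Zhao, arXiv:2005.02398.
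\bibitem{DFZ} U.~D'Alesio, C.~Flore, M.~Zaccheddu, arXiv:2506.21959; arXiv:2607.06821.
\bibitem{KVZ} Z.-B.~Kang, W.~Vogelsang, C.~Zhang, arXiv:2610.31745.
\bibitem{GK} L.~Gamberg, Z.-B.~Kang, Phys. Lett. B \textbf{696}, 109 (2011).
\bibitem{DFMPT} U.~D'Alesio, C.~Flore, F.~Murgia, C.~Pisano, P.~Taels, Phys. Rev. D \textbf{99}, 036013 (2019).
\bibitem{KTan} Y.~Koike, K.~Tanaka, Phys. Lett. B \textbf{646}, 232 (2007); Phys. Rev. D \textbf{76}, 011502 (2007).
\bibitem{KTY} Y.~Koike, K.~Tanaka, S.~Yoshida, Phys. Rev. D \textbf{83}, 114014 (2011).
\bibitem{ZYL} J.~Zhou, F.~Yuan, Z.-T.~Liang, arXiv:0808.3629.
\bibitem{KYY} Y.~Koike, K.~Yabe, S.~Yoshida, arXiv:1509.06830.
\bibitem{STAR18} STAR Collaboration, Phys. Rev. D \textbf{97}, 032004 (2018), arXiv:1708.07080.
\bibitem{STAR22} STAR Collaboration, Phys. Rev. D \textbf{106}, 072010 (2022).
\bibitem{CMS} CMS Collaboration, arXiv:2603.03689.
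\bibitem{VPR} A.~Vladimirov, G.~Portela, S.~Rodini, arXiv:2511.04294.
\bibitem{KK00} Y.~Kanazawa, Y.~Koike, Phys. Lett. B \textbf{478}, 121 (2000).
\bibitem{BKTY} H.~Beppu, Y.~Koike, K.~Tanaka, S.~Yoshida, Phys. Rev. D \textbf{82}, 054005 (2010).
\bibitem{EKT} H.~Eguchi, Y.~Koike, K.~Tanaka, Nucl. Phys. B \textbf{763}, 198 (2007).
\bibitem{MP} M.L.~Mangano, S.J.~Parke, Phys. Rep. \textbf{200}, 301 (1991).
\bibitem{Burkardt} M.~Burkardt, Phys. Rev. D \textbf{69}, 057501 (2004).
\bibitem{DHMS} T.T.~Dumitrescu, T.~He, P.~Mitra, A.~Strominger, arXiv:1511.07429.
\bibitem{KK10} K.~Kanazawa, Y.~Koike, Phys. Rev. D \textbf{82}, 034009 (2010), arXiv:1005.1468.
\bibitem{HKY} Y.~Hatta, K.~Kanazawa, S.~Yoshida, Phys. Rev. D \textbf{88}, 014037 (2013).
\bibitem{BR} A.~Bacchetta, M.~Radici, Phys. Rev. D \textbf{70}, 094032 (2004), arXiv:hep-ph/0409174.
\end{thebibliography}
\end{document}
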